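\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ug}{\mathcal{U}_q(\mathfrak{g})}
\newcommand{\Ub}{\mathcal{U}_q(\mathfrak{b})}
\newcommand{\Uh}{\mathcal{U}_q(\mathfrak{h})^+}

\title{Generic simplicity, $R$-matrices and category $\mathcal{O}^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hernandez proved that for simple modules $V$, $W$ in the category $\OO^-$ of the
Borel subalgebra of an untwisted quantum affine algebra, there is an isomorphism
$V(u)\otimes W\simeq W\otimes V(u)$ which factors through algebraic stable maps.
We give a short proof. Reducing a singular vector at $u=0$ and at $u=\infty$
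shows that both tensor products are simple, and the theorem follows. Neither the
universal $R$-matrix nor limits of finite-dimensional representations are needed.
The proof applies to all simple modules in the category $\OO$ whose highest
$\ell$-weight has no pole at infinity.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Consider an untwisted quantum affine algebra $\Ug$, with $q\in\CC^*$ not a root
of unity, and its Borel subalgebra $\Ub$. The category $\OO$ of Hernandez--Jimbo
\cite{HJ} contains the finite-dimensional $\Ub$-modules of interest in the theory
of $R$-matrices, together with the prefundamental representations $L_{i,a}^\pm$,
whose transfer-matrices are Baxter's $Q$-operators \cite{FH}. Two simple modules
in $\OO$ need not commute, even after one of them has been deformed by a formal
spectral parameter $u$.

The situation is better in the subcategory $\OO^-$ of Hernandez--Leclerc
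\cite{HL}. For simple $V$, $W$ in $\OO^-$, Hernandez \cite[Theorem 5.12]{H}
obtained an isomorphism of $\Ub$-modules of the form
$$S_{W,V}(u^{-1})\circ P\circ\alpha(u)\circ S_{V,W}(u)^{-1} :
V(u)\otimes W\longrightarrow W\otimes V(u).$$
Here $S_{V,W}(u)$ is his algebraic stable map, $P$ is the flip, and $\alpha(u)$
is an automorphism for the Cartan--Drinfeld subalgebra acting through the
Drinfeld coproduct. His proof approximates $V$ and $W$ by finite-dimensional
modules. Cyclicity theorems give transition maps between the tensor products of
the approximations. The stable maps and the finite-dimensional $R$-matrices are
shown to be compatible with these maps, and one then passes to the limit.

Pinet \cite{P} used this theorem to construct $R$-matrices in the category
$\OO^+$. Negu\c{t} used shuffle algebras to describe the simple modules in $\OO$
\cite{N1} and to construct $R$-matrices for general quantum loop algebras
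\cite{N2}. Zhang \cite{Z} expressed the unitriangular factors of the universal
$R$-matrix by Theta series. For shifted Yangians, $R$-matrices are obtained from
cyclicity and cocyclicity in \cite{HZ}, and generic simplicity is studied in
\cite{KLLPW}.

\medskip

In this paper we prove the theorem of Hernandez (Theorem \ref{main}) by showing
directly that $V(u)\otimes W$ is simple. The generic simplicity was anticipated
in \cite[Remark 5.15]{H}, where a derivation from \cite[Theorem 7.6]{HL} is
suggested. We take another route.

Let $\Psi$, $\Psi'$ be the highest $\ell$-weights of $V$, $W$. A singular vector
in a quotient of $V(u)\otimes W$ has $\ell$-weight $\Theta(uz)\Theta'(z)$, for
some $\ell$-weights $\Theta$ of $V$ and $\Theta'$ of $W$. At $u=0$ the module
$V(u)$ degenerates into one-dimensional pieces, and this forces $\Theta'/\Psi'$
to be constant in $z$. At $u=\infty$ the two factors exchange roles, so
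$\Theta/\Psi$ is constant too. But in a simple module of $\OO^-$, distinct
$\ell$-weights never have a constant ratio. Hence every singular vector has the
top weight, and the tensor product is simple.

The ingredients have the following origins. Sending a spectral parameter to $0$
or $\infty$ is a familiar device for finite-dimensional modules, and the
degenerate twist $\tau_0$ of $\Ub$ appears in \cite[Section 3.2]{HJ}. We do not
know of an earlier use of it for the present theorem. The property of
$\ell$-weights just mentioned is known in $\OO^-$ from $q$-character theory
\cite{FM,HJ,HL}, and its consequence for stable maps is
\cite[Proposition 5.8]{H}. We prove both, so that no result of \cite{H} is used.
Our proof of the first adapts arguments of Mukhin--Young \cite{MY} for
$\Ug$-modules. It only requires that the highest $\ell$-weight have no pole at
infinity, and the theorem holds in this generality.

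\medskip

Section \ref{back} lists the standard facts we use. Section \ref{lw} deals with
$\ell$-weights (Corollary \ref{sep}) and Section \ref{sm} with stable maps
(Proposition \ref{stab}). In Section \ref{rm} we carry out the specialization
argument (Proposition \ref{key}) and deduce the main result. Section \ref{fd}
mentions two remaining questions.

\section{Background on Borel algebras}\label{back}

Unless another source is given, the facts quoted in this section can be found in
\cite[Sections 2 and 3]{HJ}.

\subsection{Generators and relations}

Let $(C_{i,j})_{0\le i,j\le n}$ be the affine Cartan matrix,
$B_{i,j}=d_iC_{i,j}$ its symmetrization, $q_i=q^{d_i}$ and $I=\{1,\dots,n\}$.
The Hopf subalgebra $\Ub$ of the quantum loop algebra $\Ug$ is generated by the
$e_i$, $k_i^{\pm1}$ $(0\le i\le n)$, with
$$\Delta(e_i)=e_i\otimes 1+k_i\otimes e_i,\qquad \Delta(k_i)=k_i\otimes k_i.$$
It has a weight grading by the finite root lattice
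$Q=\bigoplus_{i\in I}\ZZ\alpha_i$, whose positive cone is denoted by $Q^+$. It
also has a non-negative degree, for which $e_0$ has degree $1$ and the other
generators have degree $0$.

The algebra $\Ub$ contains the Drinfeld generators $x_{i,m}^+$, $x_{i,r}^-$,
$h_{i,r}$ $(i\in I$, $m\ge0$, $r\ge1)$. The second index is the degree, and
$x_{i,0}^+=e_i$. The Cartan--Drinfeld subalgebra $\Uh$ is the commutative
algebra generated by the $k_i^{\pm 1}$ and the $h_{i,r}$. Put
$$\phi_i(z)=\sum_{m\ge0}\phi_{i,m}z^m
=k_i\exp\Big((q_i-q_i^{-1})\sum_{r\ge1}h_{i,r}z^r\Big).$$
We need the following Drinfeld relations \cite{B}:
\begin{gather}
k_ix_{j,m}^+k_i^{-1}=q^{B_{i,j}}x_{j,m}^+,\qquad
[h_{i,r},x_{j,m}^+]
=\frac{q^{rB_{i,j}}-q^{-rB_{i,j}}}{r(q_i-q_i^{-1})}\,x_{j,m+r}^+,\label{hx}\\
[x_{i,m}^+,x_{j,r}^-]=\delta_{i,j}\frac{\phi_{i,m+r}}{q_i-q_i^{-1}},\label{pm}\\
x_{i,m+1}^+x_{j,l}^+-q^{B_{i,j}}x_{i,m}^+x_{j,l+1}^+
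=q^{B_{i,j}}x_{j,l}^+x_{i,m+1}^+-x_{j,l+1}^+x_{i,m}^+.\label{xx}
\end{gather}
There is a triangular decomposition
\begin{equation}\label{tri}
\Ub\simeq \Ub^-\otimes\Uh\otimes\Ub^+.
\end{equation}
Here $\Ub^+$ is generated by the $x_{i,m}^+$, $m\geq 0$, and $\Ub^-$ is the
intersection of $\Ub$ with the subalgebra of $\Ug$ generated by the $x_{i,r}^-$,
$r\in\ZZ$. Finally, we use one result of Damiani \cite{D} on the coproduct (see
also \cite[Theorem 2.6]{HJ}):
\begin{equation}\label{cop}
\Delta(\phi_i(z))\in\phi_i(z)\otimes\phi_i(z)
+\Big(\sum_{\beta\in Q^+\setminus\{0\}}\Ub_{-\beta}\otimes\Ub_\beta\Big)[[z]].
\end{equation}

\subsection{The categories $\OO$ and $\OO^-$}\label{cat}

Weights are joint eigenvalues $\omega\in(\CC^*)^I$ of the $k_i$, $i\in I$. The
lattice $Q$ embeds in $(\CC^*)^I$ by $\overline{\alpha_j}=(q^{B_{i,j}})_{i\in I}$,
and $\omega\le\omega'$ means $\omega'\omega^{-1}\in\overline{Q^+}$. A
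$\Ub$-module is in $\OO$ if it is a direct sum of finite-dimensional weight
spaces and its weights lie in a finite union of sets $\{\omega\le\lambda\}$.

The $\ell$-weights of a module $V$ are the joint eigenvalues
$\Theta=(\Theta_i(z))_{i\in I}$ of the $\phi_i(z)$. The corresponding
generalized eigenspace $V_\Theta$ has weight $\varpi(\Theta)=(\Theta_i(0))_i$.
We multiply $\ell$-weights componentwise and regard weights as constant
$\ell$-weights. A \emph{singular vector} is a non-zero eigenvector of $\Uh$
killed by the $e_i$, $i\in I$. By \eqref{hx} it is killed by all the $x_{i,m}^+$.

The simple objects of $\OO$ are the modules $L(\Psi)$ generated by a singular
vector of $\ell$-weight $\Psi$, where each $\Psi_i(z)$ is a rational function,
regular and non-zero at $0$. For $V=L(\Psi)$ we write
$V=\bigoplus_{d\ge0}V^{(d)}$, where $V^{(d)}$ is the sum of the spaces of weight
$\varpi(\Psi)\overline{\beta}^{\,-1}$ with $\beta\in Q^+$ of height $d$. Then
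$\dim V^{(0)}=1$. By \eqref{tri} and simplicity,
\begin{equation}\label{nosing}
\text{if $d\ge1$, no non-zero vector of $V^{(d)}$ is killed by all the
$x_{i,m}^+$.}
\end{equation}

For a weight $\omega$, the module $[\omega]=L(\omega)$ is one-dimensional.
Tensoring with it only rescales the action of the $e_i$ and $k_i$, so it
preserves simplicity. By \eqref{cop} we get
\begin{equation}\label{onedim}
[\omega]\otimes L(\Psi)\simeq L(\omega\Psi)\simeq L(\Psi)\otimes[\omega].
\end{equation}

For $i\in I$ and $a\in\CC^*$, let $\Psi_{i,a}$ have $i$-th component $1-az$ and
all other components $1$. Then $L_{i,a}^\pm=L(\Psi_{i,a}^{\pm1})$. The highest
$\ell$-weight of a finite-dimensional simple module is a constant times a
product of $\ell$-weights $\Psi_{i,aq_i^{-1}}\Psi_{i,aq_i}^{-1}$
\cite[Remark 3.11]{FH}. As in \cite[Definition 5.5]{H}, a module belongs to
$\OO^-$ when its class in $K_0(\OO)$ is a polynomial in classes of
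finite-dimensional modules and of modules $L_{i,a}^-$.

\subsection{Deformed tensor products}\label{tens}

Let $\tau_u$ be the Hopf algebra automorphism of $\Ub\otimes\CC(u)$ which
multiplies elements of degree $m$ by $u^m$. Let $V(u)$ be the pullback of
$V\otimes\CC(u)$ by $\tau_u$. Its $\ell$-weights are the
$\Theta(u):=(\Theta_i(uz))_{i\in I}$, with $\Theta$ an $\ell$-weight of $V$.
Whenever $u$ occurs, modules and tensor products are over $\CC(u)$. Note that
\begin{equation}\label{twist}
(V(u)\otimes W)(u^{-1})=V\otimes W(u^{-1}),\qquad
(W(u^{-1})\otimes V)(u)=W\otimes V(u).
\end{equation}
Such a twist does not change the submodules, the singular vectors or the
decomposition into $\ell$-weight spaces.

Let $V$, $W$ be in $\OO$. We denote by $V(u)\otimes_dW$ the $\Uh$-module defined
by the Drinfeld coproduct $\phi_i(z)\mapsto\phi_i(z)\otimes\phi_i(z)$. Its
subspace $V_\Theta\otimes W_{\Theta'}$ has $\ell$-weight $\Theta(u)\Theta'$.

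A weight space of $V(u)\otimes_d W$ is a finite direct sum of $\Uh$-modules
$$D_k=V_{\lambda_k}(u)\otimes_d W_{\mu_k}\qquad(k=1,2,\dots),$$
which we number so that $\lambda_k<\lambda_l$ implies $k<l$. By \eqref{cop}, the
vector space $F_k=D_1\oplus\dots\oplus D_k$ is a $\Uh$-submodule of the
\emph{ordinary} tensor product $V(u)\otimes W$. For this structure we have exact
sequences of $\Uh$-modules
\begin{equation}\label{filt}
0\longrightarrow F_{k-1}\longrightarrow F_k
\overset{p_k}{\longrightarrow}D_k\longrightarrow0,
\end{equation}
where $p_k$ is the projection on the last summand. Consequently $V(u)\otimes W$
is the direct sum of its $\ell$-weight spaces over $\CC(u)$, and its
$\ell$-weights are the products $\Theta(u)\Theta'$. In the same way, the
$\ell$-weights of $V\otimes W$ are the products $\Theta\Theta'$.

\section{$\ell$-weights in the category $\OO^-$}\label{lw}

In this section we establish the one property of $\OO^-$ on which the rest of
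the paper depends.

\begin{defi}
A module in $\OO$ is \emph{separated} if any two of its $\ell$-weights with
constant ratio are equal. A rational $\ell$-weight is \emph{bounded} if none of
its components has a pole at $z=\infty$.
\end{defi}

For $j\in I$ and $a\in\CC^*$, the $\ell$-weight $A_{j,a}$ is given by
$$(A_{j,a})_i(z)=q^{B_{i,j}}\frac{1-q^{-B_{i,j}}az}{1-q^{B_{i,j}}az}
=q^{B_{i,j}}\exp\Big(\sum_{r\ge1}\frac{q^{rB_{i,j}}-q^{-rB_{i,j}}}{r}a^rz^r\Big).$$
For modules in $\OO^-$ the next statement is known, see \cite{FM} and
\cite[Section 7.2]{HL}. We derive it from the Drinfeld relations, in the manner
of \cite{MY}.

\begin{prop}\label{roots}
If $\Psi$ is bounded, every $\ell$-weight of $V=L(\Psi)$ is the product of
$\Psi$ by a monomial in the $A_{j,a}^{-1}$ $(j\in I$, $a\in\CC^*)$.
\end{prop}

\begin{proof}
Let $s$ be the shift $(y_m)_{m\ge0}\mapsto(y_{m+1})_{m\ge0}$ on sequences. We
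claim that for each $d\ge1$ there is a polynomial $p$, with $p(0)\neq0$, such
that $p(s)$ kills the sequences of operators $(x_{i,m}^+|_{V^{(d)}})_{m\ge0}$ for
all $i\in I$.

Let $v_0$ span $V^{(0)}$. An element of $\Ub$ of weight $-\alpha_j$ has only
components of positive degree, so by \eqref{tri} the space $V^{(1)}$ is spanned
by the $x_{j,r}^-v_0$ with $r\ge1$. By \eqref{pm}, for $d=1$ it suffices to kill
the sequence $(\Psi_{i,m+1})_{m\ge0}$ of Taylor coefficients of each $\Psi_i$.
Write $\Psi_i=f/g$ with $\deg f\le\deg g=c$. As $g\Psi_i$ has no term of degree
greater than $c$, the polynomial $s^cg(s^{-1})$ kills this sequence. Its
constant term is non-zero, and we take the product over $i$.

Suppose that $p$ works for $d$. On $V^{(d+1)}$ consider the double sequences
$X=(x_{i,m}^+x_{j,l}^+)_{m,l}$ and $Y=(x_{j,l}^+x_{i,m}^+)_{m,l}$. Let $s$ shift
$m$ and let $t$ shift $l$. The induction hypothesis and \eqref{xx} give
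$$p(s)X=0,\qquad p(t)Y=0,\qquad (s-q^{B_{i,j}}t)X=(q^{B_{i,j}}s-t)Y.$$
Hence $(q^{B_{i,j}}s-t)\,p(s)Y=0$, and so
$$p(q^{B_{i,j}}s)\,p(s)Y=p(t)\,p(s)Y=0.$$
Put $\tilde p(s)=p(s)\prod_{i,j\in I}p(q^{B_{i,j}}s)$. Applying $\tilde p(s)$ to
$(x_{i,m}^+|_{V^{(d+1)}})_m$ gives operators whose images in $V^{(d)}$ are
killed by all the $x_{j,l}^+$. They vanish by \eqref{nosing}, which proves the
claim.

Now let $v\in V^{(d)}$, $d\ge1$, be an eigenvector of $\Uh$ of $\ell$-weight
$\Theta$. By \eqref{nosing}, the sequence $(x_{j,m}^+v)_m$ is non-zero for some
$j$. The $\CC[s]$-module it generates is killed by $p(s)$, so it contains an
eigenvector $(a^my)_m$ of $s$, with $a\neq0$ and $0\neq y\in V^{(d-1)}$. By
\eqref{hx}, $y$ is an eigenvector of $\Uh$ of $\ell$-weight $\Theta A_{j,a}$. We
conclude by induction on $d$.
\end{proof}

\begin{cor}\label{sep}
If $\Psi$ is bounded, then $L(\Psi)$ is separated. Every simple module in
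$\OO^-$ has a bounded highest $\ell$-weight.
\end{cor}

\begin{proof}
The values of $(A_{j,a})_i$ at $0$ and $\infty$ are $q^{B_{i,j}}$ and
$q^{-B_{i,j}}$. By Proposition \ref{roots}, each component of a ratio of two
$\ell$-weights of $L(\Psi)$ therefore takes values $q^b$ and $q^{-b}$ at these
points, for some $b\in\ZZ$. If this component is constant, then $b=0$ because
$q$ is not a root of unity. So it equals $1$.

A simple module in $\OO^-$ is a subquotient of a tensor product of
finite-dimensional modules and modules $L_{i,a}^-$. The simple constituents of
these factors have bounded highest $\ell$-weights (Section \ref{cat}). By
Proposition \ref{roots} all their $\ell$-weights are bounded, and hence so are
the $\ell$-weights of the tensor product.
\end{proof}

\section{Algebraic stable maps}\label{sm}

We recall the definition of the stable maps and read off their properties
\cite[Theorem 3.9, Proposition 5.8]{H} from the exact sequences \eqref{filt}.

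\begin{defi}\cite{H}
Let $V$, $W$ be in $\OO$. The algebraic stable map
$$S_{V,W}(u):V(u)\otimes_dW\longrightarrow V(u)\otimes W$$
is the $\CC(u)$-linear map which sends a vector of $V_\Theta\otimes W_{\Theta'}$
to its component in the $\ell$-weight space $(V(u)\otimes W)_{\Theta(u)\Theta'}$.
\end{defi}

This map is rational in $u$, since the $\ell$-weight decomposition is defined
over $\CC(u)$. By \eqref{twist}, we may view $S_{W,V}(u^{-1})$ as a map
$W\otimes_dV(u)\to W\otimes V(u)$.

\begin{prop}\label{stab}
The map $S=S_{V,W}(u)$ is bijective. If $V$ or $W$ is separated, it is an
isomorphism of $\Uh$-modules.
\end{prop}

\begin{proof}
Fix a weight space and use \eqref{filt}. Projections on $\ell$-weight spaces
commute with $\Uh$-linear maps. Hence $S(D_k)\subset F_k$, and $p_k\circ S$ is the
identity on $D_k$. So $S$ is unitriangular, and in particular bijective.

Suppose that $V$ or $W$ is separated, and that
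$\Theta_1(u)\Theta_1'=\Theta_2(u)\Theta_2'$ for $\ell$-weights $\Theta_1,\Theta_2$
of $V$ and $\Theta_1',\Theta_2'$ of $W$. Setting $u=0$ shows that
$\Theta_2'/\Theta_1'$ is a constant. Then $\Theta_1/\Theta_2$ is the same
constant, and by separation it is $1$. Thus distinct $D_k$ have no $\ell$-weight
in common.

It follows that $F_k=F_{k-1}\oplus G_k$, where $G_k$ is the sum of the
$\ell$-weight spaces of $F_k$ whose $\ell$-weights occur in $D_k$. By definition
$S(D_k)\subset G_k$. So $S|_{D_k}$ is the inverse of the $\Uh$-linear isomorphism
$p_k:G_k\to D_k$.
\end{proof}

\section{$R$-matrices in the category $\OO^-$}\label{rm}

In this section $V=L(\Psi)$ and $W=L(\Psi')$ are simple modules in $\OO$.

\subsection{Specialization at $0$ and at $\infty$}

As $\Ub$ has no element of negative degree, $\tau_u$ can be specialized at $u=0$.
The resulting module $V(0)$ is the space $V$ on which $e_0$ acts by zero and the
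other generators act as before. List a basis of weight vectors of $V^{(0)}$, then
of $V^{(1)}$, and so on. Each initial segment of this list spans a submodule of
$V(0)$. So $V(0)$ is the union of an increasing chain of submodules, starting
from $0$, whose successive quotients are one-dimensional modules $[\omega]$.

\begin{prop}\label{key}
Let $\xi$ be a singular vector in a quotient $N$ of $V(u)\otimes W$. Write its
$\ell$-weight as $\Theta(u)\Theta'$, where $\Theta$ and $\Theta'$ are
$\ell$-weights of $V$ and $W$. Then $\Theta/\Psi$ and $\Theta'/\Psi'$ are
constant.
\end{prop}

\begin{proof}
Let $\mathcal{A}\subset\CC(u)$ be the local ring at $u=0$. The
$\mathcal{A}$-module $V\otimes_\CC W\otimes_\CC\mathcal{A}$ is stable under
$\Ub$. Let $\Lambda$ be its image in $N$. Each weight space of $\Lambda$ is
finitely generated and torsion free over $\mathcal{A}$, hence free, and it spans
the corresponding weight space of $N$. After multiplying $\xi$ by a power of $u$,
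we may therefore assume $\xi\in\Lambda\setminus u\Lambda$. Its class
$\overline{\xi}\in\Lambda/u\Lambda$ is then a singular vector of $\ell$-weight
$\varpi(\Theta)\Theta'$.

The module $\Lambda/u\Lambda$ is a quotient of $V(0)\otimes W$. By
\eqref{onedim}, it is the union of an increasing chain of submodules, starting
from $0$, whose successive quotients are zero or of the form $L(\omega\Psi')$.
Taking the first member of the chain which contains $\overline{\xi}$, we get a
singular vector of $\ell$-weight $\varpi(\Theta)\Theta'$ in some $L(\omega\Psi')$.
By \eqref{nosing}, $\varpi(\Theta)\Theta'=\omega\Psi'$. So $\Theta'/\Psi'$ is
constant.

By \eqref{twist}, $\xi$ is also a singular vector in a quotient of
$V\otimes W(u^{-1})$, of $\ell$-weight $\Theta\,\Theta'(u^{-1})$. The same
argument at $u^{-1}=0$, with $V\otimes W(0)$ in place of $V(0)\otimes W$, shows
that $\Theta/\Psi$ is constant.
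\end{proof}

\begin{cor}\label{simple}
If $V$ and $W$ are separated, then $V(u)\otimes W$ and $W\otimes V(u)$ are simple.
\end{cor}

\begin{proof}
Suppose that $M$ is a non-zero proper submodule of $T=V(u)\otimes W$. Each of $M$
and $T/M$ has a maximal weight. The corresponding weight space contains an
eigenvector of $\Uh$, because all eigenvalues lie in $\CC(u)$ (Section
\ref{tens}), and this vector is singular. Apply Proposition \ref{key} with $N=T$
and with $N=T/M$. By separation, both singular vectors have $\ell$-weight
$\Psi(u)\Psi'$. So $\varpi(\Psi\Psi')$ is a weight of both $M$ and $T/M$. This is
impossible, as it has multiplicity one in $T$.

Exchanging $V$ and $W$ and using \eqref{twist} gives the result for
$W\otimes V(u)$.
\end{proof}

\subsection{Braidings}

Let $P:V(u)\otimes_dW\to W\otimes_dV(u)$ be the flip. It is $\Uh$-linear, since
the Drinfeld coproduct is cocommutative on $\Uh$.

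\begin{thm}\label{main}
Let $V$, $W$ be simple modules in $\OO^-$ or, more generally, simple modules in
$\OO$ with bounded highest $\ell$-weights. There is an automorphism $\alpha(u)$
of the $\Uh$-module $V(u)\otimes_dW$ such that
$$S_{W,V}(u^{-1})\circ P\circ\alpha(u)\circ S_{V,W}(u)^{-1}:
V(u)\otimes W\longrightarrow W\otimes V(u)$$
is an isomorphism of $\Ub\otimes\CC(u)$-modules. It is unique up to a factor in
$\CC(u)^*$.
\end{thm}

\begin{proof}
By Corollaries \ref{sep} and \ref{simple}, the modules $V$, $W$ are separated and
both tensor products are simple. By \eqref{cop}, the top weight space of each is
spanned by a singular vector of $\ell$-weight $\Psi(u)\Psi'$. So both are
quotients of the Verma module over $\CC(u)$ with this highest $\ell$-weight. By
\eqref{tri} that module is generated by its one-dimensional top weight space, so
it has a unique simple quotient. Hence there is an isomorphism
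$$\mathcal{R}(u):V(u)\otimes W\longrightarrow W\otimes V(u).$$
It is determined by its value on the top weight space, so it is unique up to a
scalar. By Proposition \ref{stab},
$$\alpha(u)=P^{-1}\circ S_{W,V}(u^{-1})^{-1}\circ\mathcal{R}(u)\circ S_{V,W}(u)$$
is a composition of isomorphisms of $\Uh$-modules. It is the required
automorphism.
\end{proof}

\subsection{Examples}

Let $\mathfrak{g}=\widehat{\mathfrak{sl}}_2$.

\begin{ex}
The $\ell$-weight $(1-az)/(1-bz)$ is bounded for all $a,b\in\CC^*$, so Theorem
\ref{main} applies to the corresponding simple module. If $a/b\notin q^{\ZZ}$,
this module is not in $\OO^-$. Indeed, the argument of Corollary \ref{sep} shows
that an $\ell$-weight of a simple module in $\OO^-$ has at least as many poles as
zeros on each $q^\ZZ$-orbit in $\CC^*$.
\end{ex}

\begin{ex}
All $\ell$-weights of the infinite-dimensional module $L_{1,a}^+$ are constant
multiples of $\Psi_{1,a}$ \cite{HJ}, so it is not separated. The modules
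$L_{1,a}^+(u)\otimes L_{1,b}^-$ and $L_{1,b}^-\otimes L_{1,a}^+(u)$ are not
isomorphic \cite[Example 5.2]{H}. Thus one separated factor suffices for
Proposition \ref{stab}, but not for Corollary \ref{simple}.
\end{ex}

\section{Further directions}\label{fd}

{\bf Poles.} The proof determines $\alpha(u)$ up to a scalar, but does not locate
its poles. It would be useful to read them directly from the $\ell$-weights of
$V$ and $W$.

\medskip

{\bf Other quantum loop algebras.} Proposition \ref{key} rests on highest
$\ell$-weight theory, the triangularity \eqref{cop} and the absence of negative
degrees. One may ask for which of the algebras and coproducts of \cite{N2} the
same argument applies.

\begin{thebibliography}{KLLPW}

\bibitem[B]{B} J. Beck, \emph{Braid group action and quantum affine algebras},
Comm. Math. Phys. \textbf{165} (1994), 555--568.

\bibitem[D]{D} I. Damiani, \emph{La $R$-matrice pour les alg\`ebres quantiques de
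type affine non tordu}, Ann. Sci. \'Ecole Norm. Sup. \textbf{31} (1998),
493--523.

\bibitem[FH]{FH} E. Frenkel and D. Hernandez, \emph{Baxter's relations and
spectra of quantum integrable models}, Duke Math. J. \textbf{164} (2015),
2407--2460.

\bibitem[FM]{FM} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters
of finite-dimensional representations of quantum affine algebras}, Comm. Math.
Phys. \textbf{216} (2001), 23--57.

\bibitem[H]{H} D. Hernandez, \emph{Stable maps, Q-operators and category $\OO$},
Represent. Theory \textbf{26} (2022); arXiv:1902.02843.

\bibitem[HJ]{HJ} D. Hernandez and M. Jimbo, \emph{Asymptotic representations and
Drinfeld rational fractions}, Compos. Math. \textbf{148} (2012), 1593--1623.

\bibitem[HL]{HL} D. Hernandez and B. Leclerc, \emph{Cluster algebras and category
$\OO$ for representations of Borel subalgebras of quantum affine algebras},
Algebra Number Theory \textbf{10} (2016), 2015--2052.

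\bibitem[HZ]{HZ} D. Hernandez and H. Zhang, \emph{Shifted Yangians and polynomial
R-matrices}, arXiv:2103.10993.

\bibitem[KLLPW]{KLLPW} J. Kamnitzer, A. Labelle, A. Leroux-Lapierre, T. Pinet and
A. Weekes, \emph{Category $\OO$ for truncated shifted Yangians and the
bi-infinite Bott--Samelson variety}, arXiv:2607.04480.

\bibitem[MY]{MY} E. Mukhin and C. A. S. Young, \emph{Affinization of category
$\OO$ for quantum groups}, Trans. Amer. Math. Soc. \textbf{366} (2014),
4815--4847.

\bibitem[N1]{N1} A. Negu\c{t}, \emph{Category $\OO$ for quantum loop algebras},
arXiv:2501.00724.

\bibitem[N2]{N2} A. Negu\c{t}, \emph{A new new coproduct on quantum loop
algebras}, arXiv:2602.01130.

\bibitem[P]{P} T. Pinet, \emph{A functor for constructing $R$-matrices in the
category $\OO$ of Borel quantum loop algebras}, arXiv:2301.10686.

\bibitem[Z]{Z} H. Zhang, \emph{Unitriangular R-matrices of quantum affine
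algebras and Yangians via Theta series}, arXiv:2607.02287.

\end{thebibliography}

\end{document}
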